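\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\inte}{int}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\hatc}{\hat{\mathbb C}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Conformal uniformization of non-parallel domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a domain satisfying the \emph{packing condition} can be mapped conformally onto a circle domain, with point components and non-trivial components preserved, unless its complementary components stay nearly parallel over many scales. This \emph{non-parallel condition} is weaker than the uniform non-collinearity of Li and Rajala and the fat shadow condition of Karafyllia and Ntalampekos. It even admits slit domains whose diameters are not square-summable.

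The two hypotheses are \emph{equivalent} to a uniform bound on the transboundary modulus of annuli in the finitely connected truncations of the domain. For $\eps$-non-collinear domains with packing constant $N$, the best such bound is comparable to $N\eps^{-2}\log(1/\eps)$. This gives an exact test for how fast $\eps$ and $N$ may degenerate at a point component.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A \emph{circle domain} is a domain in $\hatc$ whose complementary components are points and closed disks. Koebe \cite{Koe} proved that every finitely connected domain is conformally equivalent to a circle domain, and He and Schramm \cite{HS} proved this for countably connected domains. A proof for all domains has been announced in \cite{OAI}.

Existence leaves open what happens to the individual components. Let $\cC(\Omega)=\cC_N(\Omega)\cup\cC_P(\Omega)$ be the collection of complementary components of $\Omega$, divided into non-trivial ones and points. A conformal map $f\colon\Omega\to D$ induces a bijection $\hat f\colon\cC(\Omega)\to\cC(D)$. We call $f$ \emph{type-preserving} if
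\[
\hat f(\cC_N(\Omega))=\cC_N(D)\quad\text{and}\quad \hat f(\cC_P(\Omega))=\cC_P(D).
\]
There are countably connected domains with no type-preserving map onto a circle domain \cite{ER,LR}.

We assume throughout that $\infty\in\Omega$ and write $d(p):=\diam(p)$. The \emph{packing condition} asks for an $N\ge1$ such that
\begin{equation}\label{pack}
\card\{p\in\cC_N(\Omega):\ d(p)\ge r,\ p\cap\D(z,r)\ne\emptyset\}\le N\qquad(z\in\C,\ r>0).
\end{equation}
A component $p$ is \emph{$\eps$-non-collinear} if three of its points span a triangle of area at least $\eps\,d(p)^2$. The domain is \emph{$\eps$-UNC} if all $p\in\cC_N(\Omega)$ are $\eps$-non-collinear.

Schramm \cite{Sch} constructed type-preserving maps for cofat domains. Esmayli and Rajala \cite{ER} did so under \eqref{pack} when the components contain large quasitripods. The closest result to ours is that of Li and Rajala \cite[Theorem 1.2]{LR}, which contains both: \eqref{pack} and the UNC-condition suffice. They also show that \eqref{pack} alone does not, using many generations of horizontal slits. In another direction, Karafyllia and Ntalampekos \cite{KN} treat John domains by combining \eqref{pack} with a \emph{fat shadow condition}, which assigns to the components nearby disks of comparable size and bounded overlap.

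All these proofs rest on upper bounds for the transboundary modulus of annuli. We determine when a uniform bound of this kind holds.

\subsection{Main results}

For a unit vector $e$, let $w_e(q)$ be the length of the projection of $q$ onto a line perpendicular to $e$. Thus $w_e(q)=0$ exactly when the continuum $q$ is a segment parallel to $e$.

\begin{definition}\label{def:np}
Let $0<\delta\le1/2$. A component $p\in\cC_N(\Omega)$ is \emph{$(e,\delta)$-exposed at scale $r$} if $d(p)\le r$ and
\[
w_e(q)<\delta\diam(p\cup q)\quad\text{for all } q\in\cC_N(\Omega)\text{ with }\diam(p\cup q)\le r,
\]
including $q=p$. The domain $\Omega$ is \emph{non-parallel}, or \emph{$(\delta,K)$-non-parallel}, if there are $\delta$ and $K\ge0$ such that for all $e$, $z$ and $r$,
\begin{equation}\label{np}
\sum\{d(p)^2:\ p\cap\D(z,r)\neq\emptyset,\ p\text{ is $(e,\delta)$-exposed at scale }r\}\le Kr^2.
\end{equation}
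\end{definition}

An $\eps$-UNC-domain has no $(e,\eps)$-exposed components, so it is $(\eps,0)$-non-parallel. Further examples are given in Section \ref{sec:examples}.

\begin{theorem}\label{thm:main}
Every non-parallel domain $\Omega\ni\infty$ that satisfies \eqref{pack} admits a type-preserving conformal map onto a circle domain.
\end{theorem}

The hypotheses are exactly those under which the underlying modulus estimate holds. Let $\Gamma(z,r;G)$ be the family of transboundary paths of a domain $G$ that meet both $\partial\D(z,r)$ and $\partial\D(z,4r)$; see Section \ref{sec:prelim}. Put
\[
M(G):=\sup_{z,r}\Mod\Gamma(z,r;G),\qquad
\Omega_{s,t}:=\hatc\setminus\bigcup\{p\in\cC_N(\Omega):s\le d(p)\le t\}.
\]

\begin{theorem}\label{thm:char}
Suppose that $\infty\in\Omega$ and that for each $s>0$ only finitely many components have diameter at least $s$. The following are quantitatively equivalent:
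\begin{itemize}
\item[(i)] $\Omega$ is non-parallel and satisfies \eqref{pack};
\item[(ii)] $\sup_{0<s\le t}M(\Omega_{s,t})<\infty$.
\end{itemize}
\end{theorem}

If the estimate is required for arbitrary finite subcollections, then the arrangement of the components stops playing a role.

\begin{corollary}\label{cor:her}
For $\Omega$ as in Theorem \ref{thm:char}, $M(\hatc\setminus\bigcup\cF)$ is bounded over all finite $\cF\subset\cC_N(\Omega)$ if and only if \eqref{pack} holds and there are $\eps,K>0$ such that for all $z$ and $r$,
\begin{equation}\label{carl}
\sum\{d(p)^2:\ p\cap\D(z,r)\ne\emptyset,\ d(p)\le r,\ p\text{ is not $\eps$-non-collinear}\}\le Kr^2 .
\end{equation}
\end{corollary}

For finitely connected $\eps$-UNC-domains and small $\eps$, the argument in \cite{LR} gives $M(G)\le\eps^{-75}N$. We find the correct order. Write
\[
\kappa(\eps):=\eps^2/\log(1/\eps).
\]

\begin{theorem}\label{thm:sharp}
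There is $\eps_0>0$ such that for $0<\eps\le\eps_0$ and $N\in\mathbb N$, the supremum of $M(G)$ over all finitely connected $\eps$-UNC-domains with packing constant $N$ is comparable to $N/\kappa(\eps)$, with absolute constants.
\end{theorem}

The same quantity decides how much uniformity can be given up in the uniformization theorem. Let $A_k:=\{2^{-k-1}\le|z|\le2^{-k}\}$, and fix $\eps_k\in(0,\eps_0]$ and $N_k\in\mathbb N$ for $k\ge1$. Let $\mathcal D$ be the class of domains $\Omega\ni\infty$ with the following properties. The only point component is $\{0\}$. Every $p\in\cC_N(\Omega)$ lies in $\overline\D(0,1/2)$ and has $d(p)\le\dist(0,p)$. The components meeting $A_k$ are finite in number, are $\eps_k$-non-collinear, and satisfy \eqref{pack} with $N_k$.

\begin{theorem}\label{thm:series}
Every $\Omega\in\mathcal D$ admits a type-preserving conformal map onto a circle domain if and only if $\sum_k\kappa(\eps_k)/N_k=\infty$.
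\end{theorem}

For instance, $N_k\approx k$ is allowed when $\eps_k$ is constant. When $N_k$ is constant, $\eps_k\approx k^{-\alpha}$ is allowed precisely for $\alpha\le1/2$.

\subsection{Additional comments}

Theorem \ref{thm:char} characterizes the modulus estimate. Its conditions are not necessary for the conclusion of Theorem \ref{thm:main}, as Theorem \ref{thm:series} shows.

The proofs in \cite{ER,LR} give zero weight to components that are hidden behind larger ones, and compensate by a detour. We also play large components against small ones, but a segment hides nothing, so we need another mechanism. We show that a jump across one component transversal to $e$ lowers the Dirichlet energy of the function $e\cdot z$ by a definite proportion. This leads to a self-improving inequality for the worst energy density over all open sets.

Energies with affine boundary values are a standard device in homogenization; see \cite{DM}. Functions with square-summable boundary oscillations are also used in \cite{OAI}, and potentials for transboundary modulus are studied in \cite{HPR}. The approximation in Section \ref{sec:main} follows \cite{Sch} and \cite[Section 3]{ER}. The collars in Section \ref{sec:converse} adapt an idea of Hakobyan and Li \cite{HL} for dyadic slits.

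We prove Theorem \ref{thm:main} in Section \ref{sec:main}, assuming a key estimate that is established in Section \ref{sec:key}. Section \ref{sec:converse} contains the converse, and Section \ref{sec:sharp} the sharpness results. The notation $\lesssim$ and the letters $c,C$ refer to positive absolute constants. We write $z=x+iy$, and $|\cdot|$ for the area of a set or the length of an interval.

\section{Transboundary modulus}\label{sec:prelim}

Collapsing each complementary component of a domain $G$ to a point gives a topological sphere $\hat G$ and a projection $\pi_G\colon\hatc\to\hat G$. Preimages of continua under $\pi_G$ are continua. For a Borel function $\rho\colon\hat G\to[0,\infty]$, the \emph{$\rho$-length} of a path $\gamma$ in $\hat G$ and the \emph{energy} of $\rho$ are
\[
\int_{\gamma\cap G}\rho\,ds+\sum_{p\in\cC(G)\cap|\gamma|}\rho(p)
\qquad\text{and}\qquad
\int_G\rho^2\,dA+\sum_{p\in\cC(G)}\rho(p)^2 .
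\]
The \emph{transboundary modulus} $\Mod\Gamma$ is the infimum of the energies of all \emph{admissible} $\rho$, that is, those giving each $\gamma\in\Gamma$ length at least $1$. It is monotone and subadditive. A conformal map $f$ extends to a homeomorphism $\hat f$ of the quotients, and $\Mod\hat f(\Gamma)=\Mod\Gamma$ \cite[Lemma 1.1]{Sch}.

The family $\Gamma(z,r;G)$ consists of all paths, possibly constant, that meet the projections of both circles. Each of them has a subpath in the family that stays in the projection of the closed annulus. Hence admissible functions may be taken to vanish elsewhere, and the modulus is the one estimated in \cite{LR}.

A \emph{configuration} is a finitely connected domain $G\ni\infty$ without point components. Filling in finitely many isolated points does not change $M(G)$, so configurations are the only finitely connected domains we need. For a bounded open set $U$, let $d_U(z):=\dist(z,\C\setminus U)$. A component $q$ is \emph{deep in $U$} if $d_U\ge d(q)$ on $q$. Note that
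\begin{equation}\label{notdeep}
d_U\le2d(q)\ \text{ on $q$, if $q$ is not deep in $U$.}
\end{equation}

\begin{lemma}\label{lem:pack}
Let $G$ be a configuration that satisfies \eqref{pack}.
\begin{itemize}
\item[(a)] Let $Z$ be a continuum of length $\lesssim L$, and let $0<a\lesssim L$. The components with $\dist(q,Z)\lesssim\min\{d(q),L\}$ satisfy $\sum\min\{d(q),a\}^2\lesssim NaL$.
\item[(b)] The components that are not deep in $U$ satisfy $\sum(\max_qd_U)^2\lesssim N|U|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\tau\le L$, we can cover $Z$ by $\lesssim L/\tau$ disks of radius $\tau$. So $\lesssim NL/\tau$ of the components have $\tau\le d(q)<2\tau$, and $\lesssim N$ have $d(q)\ge L$. Sum over dyadic $\tau$.

(b) Let $s_q:=\max_qd_U$ be attained at $z_q\in q$. The disks $\D(z_q,s_q/2)$ lie in $U$. If $z$ belongs to one of them, then $q$ meets $\D(z,d_U(z))$, and $d(q)\ge d_U(z)/3$ by \eqref{notdeep}. Hence their overlap is $\lesssim N$.
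\end{proof}

Let $\cL(G)$ be the space of real, locally Lipschitz functions on $G\cap\C$ that are bounded on bounded sets. We use $|\nabla u|$ for the pointwise Lipschitz constant. For $p\in\cC(G)$ put
\[
u[p]:=\Big[\liminf_{z\to p}u(z),\ \limsup_{z\to p}u(z)\Big],\qquad\osc_pu:=|u[p]|,
\]
and let $E(u):=\int_G|\nabla u|^2\,dA+\sum_p(\osc_pu)^2$. For a continuum $X\subset\C$, let $u[X]$ be the union of $u(X\cap G)$ and all $u[p]$ with $p\cap X\neq\emptyset$. This is the image of $X$ under an upper semicontinuous interval-valued map. It is therefore an interval, and
\begin{equation}\label{range}
|u[X]|\le\int_{X\cap G}|\nabla u|\,d\mathcal H^1+\sum_{p\cap X\ne\emptyset}\osc_pu .
\end{equation}
Thus functions produce admissible weights. The next lemma goes the other way.

\begin{lemma}\label{lem:cutoff}
Let $G$ be a configuration with $M(G)\le M$. For every disk $\D(z,r)$ there is $g\in\cL(G)$ such that $0\le g\le1$, $g=1$ on $G\cap\D(z,r)$, $g=0$ outside $\D(z,10r)$, and $E(g)\le2M$.
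\end{lemma}

\begin{proof}
Choose an admissible $\rho$ for $\Gamma(z,2r;G)$ with energy less than $2M$. Let $u(\zeta)$ be the minimum of $1$ and the infimal $\rho$-length of paths from $\pi_G(\hatc\setminus\D(z,8r))$ to $\zeta\in G$. Then $u=0$ outside $\D(z,8r)$ and $u=1$ on $G\cap\overline\D(z,2r)$. Since $\rho$ is an upper gradient of $u$, the function $u$ is absolutely continuous on almost all horizontal and vertical lines. Hence it is measurable and lies in $W^{1,2}_{\rm loc}(G)$, with $|\nabla u|\le\rho$ almost everywhere.

For $p\in\cC(G)$, let $a_p$ be the infimal length of such paths ending at $p$, with $\rho(p)$ not counted. Put $I_p:=[\min\{1,a_p\},\min\{1,a_p+\rho(p)\}]$. Along every path of finite $\rho$-length in $G$ that tends to $p$, the limit of $u$ lies in $I_p$.

Map $\hatc\setminus p$ conformally onto a disk, and let $u_p$ be the truncation of $u$ to $I_p$. By considering radial paths, we see that $u-u_p$ has zero trace on the boundary circle. We may therefore replace $u$ by $u_p+\varphi(u-u_p)$, where $0\le\varphi\le1$ vanishes near $p$ and equals $1$ outside a thin neighborhood of $p$, with an arbitrarily small change of the Dirichlet integral. The prescribed values survive, because $0\in I_p$ if $p\not\subset\D(z,8r)$, and $1\in I_p$ if $p$ meets $\overline\D(z,2r)$.

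After doing this for each $p$, the function takes values in $I_p$ near $p$. Finally, glue sufficiently fine mollifications by a locally finite partition of unity on $G$. This preserves the last property and gives $g$.
\end{proof}

We also need a duality inequality.

\begin{lemma}\label{lem:dual}
Let $G$ be a configuration with $M(G)\le M$, where $M\ge1$. Let $Q$ be a closed square with horizontal and vertical sides. If $v\in\cL(G)$ equals $y$ on $G\setminus\inte Q$, then
\[
|Q|\lesssim M\Big(\int_{G\cap Q}|\nabla v|^2\,dA+\sum_{p\cap Q\ne\emptyset}(\osc_pv)^2\Big).
\]
\end{lemma}

\begin{proof}
Let $Q=[0,1]^2$. If $p$ meets the top side, then $1\in v[p]$, and if it meets the bottom side, then $0\in v[p]$. So we may assume that no component contains a vertical side. Cover the left side by boundedly many disks of radius $1/20$ centered on it, and let $g$ be the sum of the functions from Lemma \ref{lem:cutoff}. Then $E(g)\lesssim M$, and $g[X]\supset[0,1]$ for each continuum $X$ that joins the vertical sides.

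For $0<t<1$, let $K_t$ be the closed set formed by $\{v=t\}$ and the components with $t\in v[p]$. Off $K_t$, the sign of $v-t$, read as the sign of $v[p]-t$ on $p$, is locally constant. It is positive on the top side and negative on the bottom side. Hence $K_t\cap Q$ contains a continuum joining the vertical sides. By \eqref{range},
\[
1\le\int_{Q\cap\{v=t\}}|\nabla g|\,d\mathcal H^1+\sum_{p\cap Q\neq\emptyset,\ t\in v[p]}\osc_pg.
\]
Integrate in $t$, and apply the coarea formula and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The following key estimate is proved in Section \ref{sec:key}.

\begin{theorem}\label{thm:key}
If a configuration $G$ is $(\delta,K)$-non-parallel and satisfies \eqref{pack}, then $M(G)\lesssim(N+K)/\kappa(\delta)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:char}, (i)$\Rightarrow$(ii)]
It suffices to show that $\Omega_{s,t}$ is $(\delta,K')$-non-parallel with $K'\lesssim K+N\log(1/\delta)$. Let $p$ be exposed at scale $r\le t$ in $\Omega_{s,t}$. If $d(p)\ge s/\delta$, then $p$ is exposed in $\Omega$ too, since any $q$ with $d(q)<s$ has $w_e(q)<\delta d(p)$. The components with $s\le d(p)<s/\delta$ contribute $\lesssim N\log(1/\delta)r^2$ to \eqref{np}. If $r>t$, then a component exposed at scale $r$ is exposed at scale $t$, and we cover $\D(z,r)$ by $\lesssim(r/t)^2$ disks of radius $t$.
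\end{proof}

On the target side we use the usual length--area estimates.

\begin{lemma}\label{lem:circle}
Let $D\ni\infty$ be a circle domain with at most countably many complementary components.
\begin{itemize}
\item[(a)] Let $\phi$ be a linear function with unit gradient, or the distance from a point. Suppose that for each $t$ in an interval $T$, the path $\gamma_t$ is an arc or circle in $\{\phi=t\}\cap B$, where $B$ is a closed disk of radius $R$. Then $\Mod\{\pi_D\circ\gamma_t\}\gtrsim|T|^2/R^2$.
\item[(b)] Suppose that $k$ annuli $\{r_j<|\zeta-w|<2r_j\}$ are disjoint and that no component meets two of them. Then the projections of the circles about $w$ in these annuli have modulus $\gtrsim k$.
\end{itemize}
\end{lemma}

\begin{proof}
For admissible $\rho$, integration in $t$ gives
\[
|T|\le\int_{B\cap D}\rho\,dA+\sum_{q\cap B\ne\emptyset}\rho(q)\min\{d(q),2R\}.
\]
Each such $q$ contains a disk of diameter $\min\{d(q),2R\}$ within distance $2R$ of $B$. So the squares of these numbers have sum $\lesssim R^2$, and (a) follows from the Cauchy--Schwarz inequality. For (b), apply (a) to the restriction of $\rho$ to each annulus and the components meeting it.
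\end{proof}

Let $\Omega$ be as in Theorem \ref{thm:main}. By \eqref{pack}, the domains $G_n:=\Omega_{1/n,\infty}$ are configurations, and we have just seen that $M(G_n)\le M$ for some $M$. Koebe's theorem gives conformal maps $f_n\colon G_n\to D_n$ onto circle domains with $f_n(z)=z+O(1/z)$ at $\infty$. By the standard distortion estimates, $|f_n(z)-z|$ is bounded uniformly in $n$ and $z$, and so are the complements of the $D_n$. A subsequence converges locally uniformly in $\Omega$ to a conformal map $f\colon\Omega\to D$. By Hurwitz's theorem, a Hausdorff limit of sets disjoint from $f_n(\Omega)$ is disjoint from $D$.

Fix $p\in\cC(\Omega)$. Let $q_n$ be the disk $\hat f_n(p)$ if $p$ is non-trivial, and the point $f_n(p)$ otherwise. Along a further subsequence, $q_n$ converges to a disk or point $q$. It remains to prove the following two claims.

\medskip\noindent\textbf{Claim 1: $\hat f(p)=q$.}
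Let $a\in\partial p$. Only finitely many components exceed any given diameter. So there are radii $1=r_1>r_2>\cdots$ such that the annuli $\{r_j\le|z-a|\le4r_j\}$ are disjoint and no component other than $p$ meets two of them. Average admissible functions for the first $k$ annuli. This shows that the paths in $\hat G_n$ that avoid $p$ and meet the projections of both $\D(a,r_k)$ and $\hatc\setminus\D(a,4)$ have modulus at most $M/k$.

Choose $R$ such that $\D(0,R)$ contains $f_n(G_n\cap\D(a,4))$ and $\hatc\setminus D_n$ for all $n$. Let $b\in\Omega\cap\D(a,r_k)$. The image of the segment $[b,a]$ lifts to a continuum that joins $f_n(b)$ to $q_n$. Consider the lines that are perpendicular to the shortest segment from $f_n(b)$ to $q_n$ and cross its interior. They meet this continuum and miss $q_n$. Their chords in $\overline\D(0,R)$ thus pull back to paths of the above kind, and Lemma \ref{lem:circle}(a) gives
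\[
\dist(f_n(b),q_n)^2\lesssim R^2M/k .
\]
Hence $\dist(f(b),q)\to0$ as $b\to a$ in $\Omega$. It follows that $\partial\hat f(p)\subset q$, so $\hat f(p)\subset q$. As $q$ is connected and disjoint from $D$, equality holds.

\medskip\noindent\textbf{Claim 2: if $p$ is non-trivial, then so is $q$.}
Suppose that $q=\{w\}$. For every $r>0$ there is $0<r'<r/2$ such that, for large $n$, no component of $\hatc\setminus D_n$ meets both $\D(w,2r')$ and $\C\setminus\D(w,r)$. Otherwise a limit of such components would be a non-degenerate disk that contains $w$ and misses $D$, contrary to Claim 1.

Given $k$, Lemma \ref{lem:circle}(b) therefore provides, for large $n$, a family of circles in $\D(w,1)$ that surround $q_n$ and have modulus $\gtrsim k$. Their pullbacks lift to continua that lie in a fixed disk and separate $p$ from $\infty$, so have diameter at least $d(p)$. Cover the fixed disk by $m$ disks $\D(z_i,d(p)/10)$. Each pullback belongs to some $\Gamma(z_i,d(p)/10;G_n)$. Thus $k\lesssim mM$, which fails for large $k$. This proves Theorem \ref{thm:main}. \qed

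\section{Proof of the key modulus estimate, Theorem \ref{thm:key}}\label{sec:key}

Fix $G$ as in Theorem \ref{thm:key}, and write $\kappa:=\kappa(\delta)$.

\subsection{Correctors}

For a bounded open set $U$ and $u\in\cL(G)$, let
\[
E_U(u):=\int_{G\cap U}|\nabla u|^2\,dA+\sum_{q\text{ deep in }U}(\osc_qu)^2 .
\]
A \emph{corrector} for $(U,\xi)$, where $\xi\in\mathbb R^2$, is a function $h\in\cL(G)$ with $|h|\le|\xi|\,d_U$. In particular, $h$ vanishes outside $U$. We say that $P(\mu)$ holds if every pair $(U,\xi)$ has a corrector $h_{U,\xi}$ with
\[
E_U(\xi\cdot z+h_{U,\xi})\le\mu|\xi|^2|U| .
\]
Taking $h=0$ shows that $P(1+\card\cC(G))$ holds. We will improve this starting value.

The following consequence of \eqref{notdeep} is used repeatedly. Suppose that $h$ is glued from correctors with $|\xi|\lesssim1$ on disjoint open sets. Then
\begin{equation}\label{glue}
\osc_qh\lesssim d(q)\quad\text{for every $q$ that is deep in none of these sets.}
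\end{equation}

\subsection{A transversal component lowers the energy}

\begin{proposition}\label{prop:gain}
There is an absolute constant $A\ge3$ with the following property. Suppose that $P(\mu)$ holds, $|e|=1$, and some component $q_0\subset\overline\D(z_0,t)$ has $w_e(q_0)\ge\delta t$. Then, for $B:=\D(z_0,At)$, there is a corrector $H$ for $(B,e)$ with
\[
E_B(e\cdot z+H)\le\mu(|B|-c\kappa t^2)+CNt^2 .
\]
\end{proposition}

\begin{proof}
Let $\nu$ be a unit vector perpendicular to $e$, and let $\nu\cdot z$ attain its minimum and maximum on $q_0$ at $a$ and $b$. After an isometry, $a=-L$, $b=L$, and $e=(e_1,e_2)$ with $e_2\ge0$. Then
\begin{equation}\label{tilt}
\delta t\le2Le_2\quad\text{and}\quad L\le t .
\end{equation}

\medskip\noindent\textbf{Step 1: moving a jump from $[a,b]$ to $q_0$.}
Let $\lambda$ and $\lambda_0$ be the branches of $\frac1{2\pi}\arg\frac{z-b}{z-a}$ on $\hatc\setminus q_0$ and $\hatc\setminus[a,b]$ that vanish at $\infty$. The difference $n:=\lambda-\lambda_0$ is integer-valued and locally constant off $q_0\cup[a,b]$. It vanishes outside $\overline\D(z_0,t)$, and it decreases by $1$ when $z$ crosses $[a,b]\setminus q_0$ upwards.

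Moreover, $|n|\le3$. Indeed, the open rays $a-(0,\infty)\nu$ and $b+(0,\infty)\nu$ miss $q_0\cup[a,b]$, so $\lambda=\lambda_0$ on them. Any other point of $\C\setminus q_0$ can be joined to these rays by a path in $\C\setminus q_0$ that meets them only at its end. Along this path, $\arg(z-a)$ and $\arg(z-b)$ each change by at most $2\pi$. Since $|\lambda_0|\le1/2$, the bound follows.

\medskip\noindent\textbf{Step 2: a piecewise affine perturbation.}
Let $s:=2^{-k}L$, where $k\ge1$ will be chosen later. With $\|\cdot\|$ denoting the maximum norm on $\mathbb R^2$, put
\[
\chi(z):=\min\{1,\|z-a\|/s,\|z-b\|/s\}.
\]
We call the two squares on which $\chi<1$ the \emph{cores}.

For $0\le j\le k$, let $a_j:=a+2^{-j}L$ and $c_j:=a+2^{-j}L(1+i)$. The triangles $a_jc_ja_{j+1}$ and $c_jc_{j+1}a_{j+1}$ for $j<k$, the triangle $aa_kc_k$, and their reflections in the imaginary axis tile the triangle with vertices $a,b,iL$. Let $\Theta$ be affine on each tile and even in $x$, with $\Theta(a_j)=1$ and $\Theta(c_j)=\Theta(a)=0$. Set $\Theta=0$ outside the large triangle. Then $0\le\Theta\le\chi$, and the only discontinuity of $\Theta$ is a jump by $\chi$ upwards across $[a,b]$. The almost everywhere defined gradient satisfies
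\begin{equation}\label{Theta}
|\nabla\Theta|\lesssim1/s,\qquad\int|\nabla\Theta|^2\,dA\lesssim k,\qquad\int\nabla\Theta\,dA=(0,-(2L-s)).
\end{equation}
The two jumps across $[a,b]$ cancel in $\theta:=\Theta+n\chi$. Hence $\theta$ extends to a locally Lipschitz function on $\C\setminus q_0$, and $|\theta|\le4\chi$. Put $F:=e\cdot z+s\theta$. We claim that
\begin{equation}\label{oscF}
\osc_qF\lesssim d(q)\quad\text{for all }q\in\cC(G).
\end{equation}
If $\dist(q,\{a,b\})\le2d(q)$, which includes $q=q_0$, this follows from $|s\theta|\le4\dist(\cdot,\{a,b\})$. Otherwise, take a disk of radius $2d(q)$ centered on $q$. It omits $a$ and $b$, so it carries a bounded branch of the argument that agrees with $\lambda$ near $q$. Using that branch in place of $\lambda$, we obtain a $(C/s)$-Lipschitz function on the disk that agrees with $\theta$ near $q$. This proves \eqref{oscF}.

\medskip\noindent\textbf{Step 3: the corrector.}
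Let $Z$ be the union of the edges of the tiles and the sides and diagonals of the cores. It is a continuum in $\overline\D(z_0,2t)$ of length $\lesssim t$. Call the components of $B\setminus Z$ \emph{cells}.

On a cell $U$ outside the cores, $\nabla F=e+s\nabla\Theta$ is a single vector, whatever the value of $n$. On a cell $U$ inside a core, $\nabla F$ is locally constant on $U\setminus q_0$ and takes at most seven values. In both cases $|\nabla F|\lesssim1$. Define
\[
h(z):=h_{U,\nabla F(z)}(z)\quad\text{for $z\in G$ in the cell $U$},
\]
and $h:=0$ elsewhere. Locally, $h$ is a continuous selection from finitely many Lipschitz functions, so $h\in\cL(G)$.

Let $H:=s\theta+h$. In $\overline\D(z_0,2t)$ we have $|H|\lesssim t$. Outside this disk we have $\theta=0$ and $\nabla F=e$, so $|H|\le d_B$. Thus $H$ is a corrector for $(B,e)$ if $A$ is large.

\medskip\noindent\textbf{Step 4: the energy.}
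A component that is deep in a cell is different from $q_0$, so $F$ is affine near it. By $P(\mu)$, \eqref{tilt} and \eqref{Theta}, the Dirichlet integral and these components contribute to $E_B(F+h)$ at most
\[
\mu\Big(\int_B|e+s\nabla\Theta|^2\,dA+Cs^2\Big)\le\mu\big(|B|-s\delta t+C_1ks^2\big).
\]
Here $Cs^2$ accounts for the cores, and $C_1$ is absolute. Choose $k$ so that $s_0/2<s\le s_0$, where $s_0:=c_0\delta t/\log(1/\delta)$. For a small absolute $c_0$, \eqref{tilt} gives $1\le k\lesssim\log(1/c_0)\log(1/\delta)$, and therefore $C_1ks\le\delta t/2$. The contribution is then at most $\mu(|B|-c\kappa t^2)$.

Every other component $q$ that is deep in $B$ has $\dist(q,Z)\le d(q)\le At$. By \eqref{glue}, \eqref{oscF} and Lemma \ref{lem:pack}(a), these components contribute $\lesssim Nt^2$.
\end{proof}

\subsection{Self-improvement}

\begin{proposition}\label{prop:improve}
$P(\mu)$ implies $P\big((1-c\kappa)\mu+C(N+K)\big)$.
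\end{proposition}

\begin{proof}
Fix $U$. By homogeneity, it suffices to treat a unit vector $\xi=e$. Call a component $p$ that is deep in $U$ \emph{screened} if there is a component $q$ such that $t_p:=\diam(p\cup q)$ satisfies
\[
w_e(q)\ge\delta t_p\quad\text{and}\quad3At_p\le\min_pd_U.
\]
For screened $p$, fix such a $q$ and a point $z_p\in p$, and let $B_p:=\D(z_p,At_p)$. Then $3B_p\subset U$, and Proposition \ref{prop:gain} applies to $B_p$.

Go through the screened components in order of decreasing $t_p$. Select $B_p$ unless $z_p$ lies in $3B$ for a disk $B$ selected earlier. The selected disks $B_i=\D(z_i,At_i)$ are disjoint. For every screened $p$ there is an $i$ with $z_p\in3B_i$ and $t_i\ge t_p\ge d(p)$. Put
\[
V:=\bigcup_i3B_i,\qquad V_0:=V\setminus\bigcup_i\overline B_i,\qquad h:=h_{V_0,e}+\sum_iH_i,
\]
where $H_i$ is the corrector from Proposition \ref{prop:gain} for $B_i$. Then $h$ is a corrector for $(U,e)$, and $|V|\lesssim\sum t_i^2\lesssim|U|$.

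Let $\mathcal R$ consist of the components that are deep in $U$, but neither in $V_0$ nor in any $B_i$. By \eqref{glue},
\[
E_U(e\cdot z+h)\le\mu\Big(|V|-c\kappa\sum_it_i^2\Big)+CN|U|+C\sum_{p\in\mathcal R}d(p)^2 .
\]
The first term is at most $(1-c'\kappa)\mu|U|$ for an absolute $c'>0$. It remains to show that the last sum is $\lesssim(N+K)|U|$.

Suppose first that $p\in\mathcal R$ is screened. We claim that
\begin{equation}\label{nearcircle}
\dist\big(p,\partial B_j\cup\partial(3B_j)\big)\lesssim d(p)\le t_j\quad\text{for some }j.
\end{equation}
Choose $i$ as above. Since $p$ is not deep in $V_0$, it is within distance $d(p)$ of either $\C\setminus V$ or some $\overline B_j$. In the first case, \eqref{nearcircle} holds with the index $i$. In the second case, $\dist(p,\partial B_j)\lesssim d(p)$, because $p$ is not deep in $B_j$. This suffices if $t_j\ge d(p)$. If $t_j<d(p)\le t_i$, then $B_j$ was selected after $B_i$, so $z_j\notin3B_i$. As $|z_j-z_p|\lesssim d(p)$, \eqref{nearcircle} again holds with the index $i$. By Lemma \ref{lem:pack}(a), the screened components contribute $\lesssim N\sum t_j^2\lesssim N|U|$.

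Now suppose that $p\in\mathcal R$ is not screened. Take a Whitney decomposition of $U$, and assign to $p$ a square $W$ that meets it. Since $p$ is deep, the side of $W$ is comparable to $\min_pd_U$. Let $r$ be a small absolute multiple of this side, so that $3Ar\le\min_pd_U$. Then either $p$ is $(e,\delta)$-exposed at scale $r$, or $r<d(p)\lesssim r$. By \eqref{np} and \eqref{pack}, the components assigned to $W$ contribute $\lesssim(K+N)|W|$. Summing over $W$ finishes the proof.
\end{proof}

\subsection{The modulus of an annulus}

Iterating Proposition \ref{prop:improve}, we obtain $P(\mu)$ with $\mu\lesssim(N+K)/\kappa$. By scaling, it suffices to estimate $\Mod\Gamma(0,1;G)$.

Let $F(z)$ be $\|z\|-3/2$ truncated to $[0,1]$. It is affine on four trapezoids and locally constant outside their closures. Add the correctors of these trapezoids to $F$ to get $u\in\cL(G)$. The components that are deep in none of the trapezoids have $\osc_qu\lesssim\min\{d(q),1\}$. Lemma \ref{lem:pack}(a), applied to the edges, gives $E(u)\lesssim\mu+N$.

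Let $\rho:=|\nabla u|$ on $G$ and $\rho(p):=\osc_pu$, and add $1$ to the weight of the component containing $\{\|z\|<3/2\}$, if there is one. Every other component that meets $\partial\D(0,1)$ has $0\in u[p]$, and every component that meets $\partial\D(0,4)$ has $1\in u[p]$. By \eqref{range}, $\rho$ is admissible. Its energy is $\lesssim(N+K)/\kappa$, so Theorem \ref{thm:key} is proved. \qed

\section{Proof of Theorem \ref{thm:char}: the converse}\label{sec:converse}

Assume that $M(\Omega_{s,t})\le M$ for all $s,t$, where $M\ge1$. Cover $\D(z,r)$ by boundedly many disks $\D(z_i,r/10)$. Each component counted in \eqref{pack} is a constant path in some $\Gamma(z_i,r/10;\Omega_{r,\infty})$, so admissible functions give it weight at least $1$. Hence \eqref{pack} holds with $N\lesssim M$.

Let $\eta$ be the reciprocal of an integer, comparable to a small absolute multiple of $M^{-2}$. We will prove \eqref{np} with $\delta:=\eta^2$ and $K\lesssim N/\eta^2$. We may assume that $e$ is horizontal, so that $w:=w_e$ is the height.

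\subsection{Correctors from cutoff functions}

\begin{lemma}\label{lem:transfer}
Let $G$ be a configuration with $M(G)\le M$, let $U$ be bounded and open, and let $F\colon\C\to\mathbb R$ be $2$-Lipschitz. There is $h\in\cL(G)$ with $|h|\lesssim d_U$ and $E_U(F+h)\lesssim M|U|$.
\end{lemma}

\begin{proof}
Cover $U$ by disks $\Delta_i=\D(z_i,r_i)$ with $r_i=d_U(z_i)/100$ and with the $\frac15\Delta_i$ disjoint. The disks $20\Delta_i$ have bounded overlap, and $\sum r_i^2\lesssim|U|$. Let $g_i$ be the function of Lemma \ref{lem:cutoff} for $\Delta_i$, with one exception. If $1000r_i<d(q)$ for all $q\in\cC(G)$, take instead an ordinary $(1/r_i)$-Lipschitz cutoff, whose support then meets no deep component. On $G\cap U$ put
\[
v:=\sum_iF(z_i)g_i\Big/\sum_ig_i,\qquad h:=v-F,
\]
and let $h:=0$ elsewhere. Then $|h|\lesssim d_U$. Also $h\in\cL(G)$, since only ordinary cutoffs occur near $\partial U$.

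The denominator is at least $1$, so $|\nabla v|\lesssim\sum r_i|\nabla g_i|$. A deep component $q$ meets boundedly many of the supports, all of comparable size, so likewise $\osc_qv\lesssim\sum r_i\osc_qg_i$. Therefore $E_U(F+h)\lesssim M\sum r_i^2$.
\end{proof}

\subsection{Collars}\label{sec:collars}

Let $p$ be a component with $w(p)<\eta d(p)/2$, and let $I$ be its projection to the $x$-axis. Let $J=[y_1,y_2]$ be the interval of length $\eta|I|$ concentric with its projection to the $y$-axis. The \emph{collar} of $p$ is the rectangle $R_p:=I\times J$. It consists of two \emph{end squares} of side $|J|$ and a \emph{middle rectangle}.

The continuum $p$ joins the vertical sides of $R_p$ and misses the horizontal ones. Let $R_p^+$ be the component of $R_p\setminus p$ that contains the top side. The rest of $R_p\setminus p$, denoted by $R_p^-$, contains the bottom side. With $\tau(x):=\dist(x,\mathbb R\setminus I)$, put
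\[
F_+:=\min\{y_2,y+\tau(x)\},\qquad F_-:=\max\{y_1,y-\tau(x)\}.
\]
The \emph{staircase} of a finite family of disjoint collars is the function $F$ that equals $F_\pm$ on each $R_p^\pm$ and $y$ outside the collars. It is locally Lipschitz off the components $p$ and locally constant in the middle rectangles. Moreover, $F[p]\subset J$.

\subsection{Reduction to a covering estimate}

Fix a disk $\D(z_0,r)$, and let $r_1:=r/100$. The components with $r_1/100<d(p)\le r$ contribute $\lesssim Nr^2$ to \eqref{np}. So it suffices to bound $\sum d(p)^2$ over an arbitrary finite set $\cF_0$ of the remaining components in \eqref{np}. Let $s$ be their least diameter, and put
\[
\cF:=\{q:\ d(p)\le d(q)\le r_1\text{ and }\dist(p,q)\le4d(q)\text{ for some }p\in\cF_0\}.
\]
This is a finite set containing $\cF_0$. If $p\in\cF$ comes from $p_0\in\cF_0$, then $\diam(p_0\cup q)\le6\diam(p\cup q)$ for every $q$. Hence
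\begin{equation}\label{flat}
w(q)<6\delta\diam(p\cup q)\quad\text{if }p\in\cF\text{ and }\diam(p\cup q)\le r/6 .
\end{equation}
In particular, every $p\in\cF$ has a collar. All points of $R_p$ are within distance $d(p)$ of $p$, so the triangle inequality gives
\begin{equation}\label{closed}
q\in\cF\quad\text{if }p\in\cF,\quad2d(p)\le d(q)\le r_1,\quad\dist(q,R_p)\le d(q).
\end{equation}

Let $Q$ be a closed square with horizontal and vertical sides of length $\ell\le r_1/2$. Go through the $p\in\cF$ with $R_p\subset\inte Q$ in order of decreasing diameter, and select each collar that is disjoint from those selected earlier. Call the selected collars $R_i=R_{p_i}$, and let $W$ be their union. Each $R_p\subset\inte Q$ meets an $R_i$ with $d(p_i)\ge d(p)$. Also $\sum d(p_i)^2\lesssim|Q|/\eta$.

\begin{proposition}\label{prop:cover}
We have $|W|\le(1-\eta)|Q|$.
\end{proposition}

Assume this for the moment. Let $K_*<\infty$ be the supremum, over all such $Q$, of
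\[
|Q|^{-1}\sum\{d(p)^2:\ p\in\cF,\ R_p\subset\inte Q\}.
\]
Cut each $R_i$ into $1/\eta$ squares. A collar $R_p\subset\inte Q$ either lies in the interior of one of these squares, or meets their edges in an $R_i$ with $d(p_i)\ge d(p)$. By Lemma \ref{lem:pack}(a),
\[
K_*\le(1-\eta)K_*+CN/\eta .
\]
Thus $K_*\lesssim N/\eta^2$. Boundedly many overlapping squares of side $r_1/2$ suffice for each collar of $\cF_0$ to lie in the interior of one of them. This yields \eqref{np}.

\subsection{Proof of Proposition \ref{prop:cover}}

Suppose that $|Q\setminus W|<\eta|Q|$. Let $G:=\Omega_{s,2\ell}$, and let $F$ be the staircase of the collars $R_i$. Apply Lemma \ref{lem:transfer} to $y$ on $U_0:=\inte Q\setminus W$, and to both $F_+$ and $F_-$ on each open end square $S$. Define $h$ by using the first of these correctors on $U_0$ and the corrector of $F_\pm$ on $S\cap R_i^\pm$. Set $h=0$ elsewhere. Then $v:=F+h\in\cL(G)$ equals $y$ outside $\inte Q$. We estimate the energy of $v$ in Lemma \ref{lem:dual}.

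The set $U_0$ and the end squares have total area at most $3\eta|Q|$, and $v$ is locally constant in the middle rectangles. So the Dirichlet integral, together with the components that are deep in $U_0$, an end square or a middle rectangle, contributes $\lesssim M\eta|Q|$.

Let $\mathcal Q$ be the set of the other components that meet $Q$. By Lemma \ref{lem:pack}(b), $\sum_{\mathcal Q}(\osc_qh)^2\lesssim N\eta|Q|$. To treat $F$, let $m(q)$ be the maximum of $\min\{d(q),\operatorname{side}(S)\}$ over the closed end squares $S$ that meet $q$, and $m(q):=0$ if there are none. We claim that
\begin{equation}\label{oscstair}
\osc_qF\lesssim w(q)+m(q).
\end{equation}
For $q=p_i$ this follows from $F[p_i]\subset J$. If another component $q$ is contained in $R_i$, then $F$ equals one of $F_\pm$ on all of $q$, and \eqref{oscstair} is clear.

If $q$ is contained in no $R_i$, consider any $z\in q\cap R_i$, say $z\in R_i^+$. The component of $q\cap R_i$ that contains $z$ reaches a point $z'\in\partial R_i\cap R_i^+$, and $F=y$ at $z'$. If $q$ meets an end square of $R_i$, this gives $|F-y|\lesssim\min\{d(q),|J|\}\le m(q)$ at $z$. If it does not, then $z'$ is on the top side, and $|F-y|=y_2-y\le w(q)$ at $z$. This proves \eqref{oscstair}.

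Applying Lemma \ref{lem:pack}(a) to each $\partial S$, we get $\sum_{\mathcal Q}m(q)^2\lesssim N\eta|Q|$.

It remains to sum the heights. Let $Z_i$ be the union of the edges of the three parts of $R_i$. We claim that each $q\in\mathcal Q$ satisfies
\begin{equation}\label{alt}
\dist(q,\partial Q)\lesssim d(q),\quad\text{or}\quad\dist(q,Z_i)\lesssim d(q)\le2d(p_i)\text{ for some }i.
\end{equation}
By the definition of $\mathcal Q$, the component $q$ is within distance $d(q)$ of $\partial Q$ or of some $Z_j$. So we only need to consider the second case with $d(q)>2d(p_j)$. Then $q\in\cF$ by \eqref{closed}. If $R_q\not\subset\inte Q$, the first alternative in \eqref{alt} holds. Otherwise $R_q$ meets an $R_i$ with $d(p_i)\ge d(q)$, and $i\ne j$. Now $q$ is within distance $d(q)$ of the two disjoint collars $R_i$ and $R_j$, so $\dist(q,\partial R_i)\lesssim d(q)$. This proves \eqref{alt}.

By \eqref{flat}, we have $w(q)\lesssim\min\{d(q),\delta\ell\}$ in the first alternative, and $w(q)\lesssim\min\{d(q),\delta d(p_i)\}$ in the second. Lemma \ref{lem:pack}(a) now gives
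\[
\sum_{q\in\mathcal Q}w(q)^2\lesssim N\delta\Big(|Q|+\sum_id(p_i)^2\Big)\lesssim N\eta|Q|.
\]
Altogether, the energy of $v$ is $\lesssim M\eta|Q|$. Lemma \ref{lem:dual} yields $1\lesssim M^2\eta$, contrary to the choice of $\eta$. The proofs of Proposition \ref{prop:cover} and Theorem \ref{thm:char} are complete. \qed

\section{Proofs of Theorems \ref{thm:sharp} and \ref{thm:series}}\label{sec:sharp}

\subsection{The extremal configurations}

Fix $N$ and $0<\eps\le\eps_0$, where $\eps_0$ is a small absolute constant, and write $\kappa:=\kappa(\eps)$. We first bend $N$ slits just enough to make them $\eps$-non-collinear, at the cost of energy $O(\kappa)$.

\begin{lemma}\label{lem:block}
Let $Q_*:=[-20,20]^2$. There are $N$ disjoint $\eps$-non-collinear polygonal arcs $p_j\subset[-2,2]\times[0,1]$ and a piecewise affine function $v_*$, continuous off the arcs and equal to $y$ outside $[-3,3]^2$, such that
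\[
\int_{Q_*}|\nabla v_*|^2\,dA\le|Q_*|-\kappa\quad\text{and}\quad\sum_j(\osc_{p_j}v_*)^2\lesssim\kappa^2/N.
\]
\end{lemma}

\begin{proof}
Let $a:=13\eps$, and choose $k$ with $8a\le2^{-k}<16a$. Let $H$ be the function of $\|z\|$ that equals $aj/k$ at $\|z\|=2^{-j}$ for $0\le j\le k$, is linear between these values, and is constant on each of the two remaining ranges. Then $|\nabla H|\le1/8$ and $\int|\nabla H|^2\,dA=12a^2/k\lesssim\kappa$. The map $\Phi(x,y):=(x,y-H(x,y))$ is a piecewise affine bi-Lipschitz homeomorphism of the plane.

Let $\sigma:=C_2\kappa/N$, where $C_2$ is a large absolute constant. Give the slits $[-2,2]\times\{2j\sigma\}$, $1\le j\le N$, collars of height $\sigma$, and let $F$ be their staircase as in Section \ref{sec:collars}. Let $p_j$ be the preimages of the slits under $\Phi$, and let $v_*:=F\circ\Phi$.

For small $\eps_0$ we have $2N\sigma\le a$. Then $p_j$ contains the points $(\pm2,2j\sigma)$ and $(0,2j\sigma+a)$, which span a triangle of area $26\eps$. Since $d(p_j)\le5$, the arc is $\eps$-non-collinear. Also $\osc_{p_j}v_*\le\sigma$, which gives the second estimate.

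We have $\int_{Q_*}|\nabla(y-H)|^2\,dA=|Q_*|+\int|\nabla H|^2\,dA$. In passing from $y-H$ to $v_*$, each middle rectangle lowers the integral by at least $2\sigma$, and each end square raises it by $\lesssim\sigma^2$. Hence
\[
\int_{Q_*}|\nabla v_*|^2\,dA\le|Q_*|+C\kappa-2N\sigma+CN\sigma^2\le|Q_*|-\kappa,
\]
if first $C_2$ is chosen large and then $\eps_0$ small.
\end{proof}

\begin{lemma}\label{lem:iterate}
Let $U$ be bounded and open, and let $\xi\in\mathbb R^2$. There are finitely many disjoint $\eps$-non-collinear arcs $p\subset U$ that satisfy \eqref{pack} with constant $N$ and $\dist(p,\partial U)\ge3d(p)$, and a locally Lipschitz function $v$ on their complement, such that $v=\xi\cdot z$ outside a compact subset of $U$ and
\[
\int_U|\nabla v|^2\,dA+\sum_p(\osc_pv)^2\lesssim\frac\kappa N\,|\xi|^2|U| .
\]
\end{lemma}

\begin{proof}
Start with $v=\xi\cdot z$ and no arcs. At each stage, apart from finitely many segments that include the arcs, $U$ is a finite union of disjoint open sets on which $v$ is affine. In each of these sets where $\nabla v\neq0$, cover at least half of the area by finitely many disjoint closed squares with two sides parallel to $\nabla v$. In each square, insert a similar copy of the arcs of Lemma \ref{lem:block}, and replace $v$ by the copy of $v_*$ that has the same boundary values.

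Let $\mathcal E_n$ be the Dirichlet integral after $n$ stages, and let $\mathcal O_n$ be the sum of the squared oscillations. The squares chosen in the next stage carry a part $x_n\ge\mathcal E_n/2$ of $\mathcal E_n$, and
\[
\mathcal E_{n+1}\le\mathcal E_n-\kappa x_n/|Q_*|,\qquad\mathcal O_{n+1}\le\mathcal O_n+C\kappa^2x_n/N .
\]
So $\mathcal E_n\to0$ and $\mathcal O_n\lesssim(\kappa/N)\mathcal E_0$. Stop at a large $n$.

Each group of $N$ arcs is at a distance of at least three times its diameter from the boundary of its square. That square meets no other group of the same or an earlier stage. Hence a disk of radius $r$ can meet arcs of diameter at least $r$ from only one group. This gives \eqref{pack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The upper bound is Theorem \ref{thm:key} with $\delta=\eps$ and $K=0$. For the lower bound, apply Lemma \ref{lem:iterate} to $y$ on a square, and then use Lemma \ref{lem:dual}.
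\end{proof}

\subsection{Proof of Theorem \ref{thm:series}}

Write $M_k:=N_k/\kappa(\eps_k)$. Every $\Omega\in\mathcal D$ is countably connected, so by \cite{HS} it admits a conformal map $f$ onto a circle domain. For any such $f$ we may assume that $f(\infty)=\infty$. The non-trivial components are isolated, so they correspond to disks. Only $\hat f(\{0\})$ is in question.

Suppose that $\sum1/M_k=\infty$. Cover the middle circle of $A_k$ by boundedly many disks of radius $2^{-k}/20$ centered on it. Apply Theorem \ref{thm:key} at these disks to the configuration formed by the components that meet $A_k$. We obtain a function $\rho_k$ of energy $\lesssim M_k$ that is supported on $\pi_\Omega(A_k)$ and admissible for the paths crossing $A_k$.

Each component meets at most three of the annuli. Therefore the convex combination of $\rho_1,\dots,\rho_n$ with weights proportional to $1/M_k$ has energy $\lesssim(\sum_{k\le n}1/M_k)^{-1}$. So the paths from $\partial\D(0,1)$ to $\{0\}$ have modulus zero. If $\hat f(\{0\})$ were a disk, then long parallel segments ending on it would contradict Lemma \ref{lem:circle}(a).

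Suppose now that $\sum1/M_k<\infty$. Triangulate $\{0\le y\le x\le1\}\setminus\{0\}$ with the vertices $2^{-j}$ and $2^{-j}(1+i)$, $j\ge0$, as in Step 2 of Proposition \ref{prop:gain}. Let $v_0$ be affine on each triangle, equal to $1$ on the real axis, and equal to $0$ on the diagonal. Its Dirichlet integral over each $A_k$ is $\lesssim1$.

Apply Lemma \ref{lem:iterate} with $\eps_k$ and $N_k$ to $v_0$ in the interior of each intersection of a triangle with $A_k$. The complement of $\{0\}$ and all the resulting arcs is a domain $\Omega\in\mathcal D$. The modified function $v$ has energy $\lesssim\sum1/M_k<\infty$ in the sector $\Sigma:=\{0\le y\le x,\ |z|\le1/2\}$.

A continuum in $\D(0,1/2)\setminus\{0\}$ that separates $0$ from $\infty$ contains a continuum in $\Sigma$ that joins the two straight sides. By \eqref{range}, the closed paths in $\hat\Omega$ that lift to such continua therefore have finite modulus. If $\hat f(\{0\})$ were a point $w$, then all small circles about $w$ would pull back to paths of this kind. Only finitely many disks exceed any given diameter, and none contains $w$. So Lemma \ref{lem:circle}(b) applies with arbitrarily large $k$, and these circles have infinite modulus. This contradiction shows that $\hat f(\{0\})$ is a disk for every $f$. \qed

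\section{Non-collinear domains, fat shadows, and slit domains}\label{sec:examples}

If $p$ is $\eps$-non-collinear, then $w_e(p)\ge2\eps d(p)$ for every $e$. Indeed, $p$ lies in a rectangle with sides at most $d(p)$ and $w_e(p)$, and a triangle covers at most half of a rectangle. Thus $p$ is never $(e,\eps)$-exposed, and \eqref{carl} with $\eps\le1/2$ implies that $\Omega$ is $(\eps,K)$-non-parallel.

The sum in \eqref{carl} is empty for $\eps$-UNC-domains. Under the fat shadow condition of \cite{KN}, it is bounded by comparing areas. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.2]{LR} and, for domains containing $\infty$, the fat shadow theorem of \cite{KN}. It also allows the two kinds of components to be mixed.

\begin{proof}[Proof of Corollary \ref{cor:her}]
Conditions \eqref{pack} and \eqref{carl} pass to subcollections, so they are sufficient by Theorem \ref{thm:key}.

Conversely, suppose that all finite subcollections obey a common bound $M$. By Theorem \ref{thm:char}, they satisfy \eqref{pack} and \eqref{np} with constants $N,\delta,K$ that depend only on $M$. Let $\eps:=\delta/5$, and fix a finite $\eps$-net of unit vectors.

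A component $p$ that is not $\eps$-non-collinear lies within distance less than $2\eps d(p)$ of the line through a diametral pair of its points. Thus $w_e(p)<\delta d(p)$ for some $e$ in the net. In any finite subcollection of components that share this $e$, every $p$ with $d(p)\le r$ is $(e,\delta)$-exposed at scale $r$. Summing \eqref{np} over the net gives \eqref{carl}.
\end{proof}

We end with a slit domain that satisfies the hypotheses of Theorem \ref{thm:main} but not \eqref{carl}. For $k\ge1$, let $Q_k:=[2^{-k},2^{1-k}]\times[0,2^{-k}]$. In each dyadic subsquare of the first $4^k$ generations of $Q_k$, with center $\zeta$ and side $\ell$, place the two slits
\[
\zeta+\ell\,[\tfrac18,\tfrac38]\quad\text{and}\quad\zeta+i\ell\,[\tfrac18,\tfrac38].
\]
Let $\Omega$ be the complement of these slits and $\{0\}$. Slits of earlier generations lie on the edges of later squares. So distinct slits satisfy $\dist(p,q)\ge\min\{d(p),d(q)\}/2$, which gives \eqref{pack}.

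For every $e$, one of the two slits $p,q$ in a given square has $w_e\ge\diam(p\cup q)/4$. Since $\diam(p\cup q)\le3d(p)$, a slit that is $(e,1/4)$-exposed at scale $r$ has length at least $r/3$. Thus \eqref{np} follows from \eqref{pack}, and $\Omega$ has a type-preserving map onto a circle domain. Yet all its non-trivial components are segments, and each $Q_k$ contributes $1/8$ to $\sum d(p)^2$, which therefore diverges.

\end{document}
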